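\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Braid group images, strand by strand]
{Braid group images for twisted quantum doubles, strand by strand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof, Rowell and Witherspoon proved that the braid group $\B_n$ acts
through a finite group on the $n$th tensor power of a module over a twisted
quantum double of a finite group $G$. We give a direct proof that follows
each strand separately and needs no reduction to a special module. The
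image is a subquotient of a monomial group of degree $n|G|^{n+1}$, in place
of $|G|^{2n}$. The same description gives a short proof of their theorem
that the pure braid group acts through a $p$-group when $G$ is a $p$-group.
\end{abstract}
\maketitle

\section{Introduction}

The modules over the twisted quantum double $D^\omega(G)$ of a finite group
$G$ form a braided category, so each module $V$ yields an action of the
braid group $\B_n$ on $V^{\ot n}$. Etingof, Rowell and Witherspoon
\cite[Theorem 4.2]{ERW} showed that \emph{the image of this action is
finite}, and that it is a quotient of a group of monomial matrices of degree
$|G|^{2n}$. They pass from $V$ to a free module, then to the regular module,
and there they find a basis that the braids permute up to roots of unity.
Monomial modules are also the tool in \cite{EGW,GR}. Gustafson \cite{Gu}
extended finiteness to mapping class groups by means of a spanning set of
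colored graphs. The extensions to weakly group-theoretical categories in
\cite{GN,LR} work by reduction to twisted doubles.

Here we work with $V$ itself. Once the degrees of the $n$ tensor factors are
fixed, a braid can only permute the factors, apply an element of $G$ to each
of them, and multiply by a root of unity of bounded order. Finiteness
follows by counting. The monomial matrices are obtained by \emph{writing
$\oplus$ instead of $\ot$} in the formula for a crossing, and this lowers
their degree to $n|G|^{n+1}$ (Theorem \ref{main}). We keep from \cite{ERW}
the standard normalization of $\omega$, but neither of the two reductions
is needed.

The saving is larger for \cite[Theorem 4.5]{ERW}, which says that \emph{the
image of the pure braid group is a $p$-group whenever $G$ is}. The original
proof establishes nilpotency using filtered automorphisms of a free
nilpotent group, and then examines the eigenvalues of the double braiding.
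We show instead that taking the $p$th power of a pure braid pushes the
elements of $G$ carried by its strands one step down a central series. This
also bounds the exponent of the image (Theorem \ref{pgroup}).

Section \ref{btc} fixes conventions on braids, and Section \ref{dg} recalls
standard material on $D^\omega(G)$. Both theorems are proved in Section
\ref{mt}, and Section \ref{qu} raises two questions about the bounds.

\section{Braided categories and braid groups}\label{btc}

We write $\beta_1,\ldots,\beta_{n-1}$ for the standard generators of the
\textbf{braid group} $\B_n$. The \textbf{pure braid group} $\PP_n$ consists
of the braids whose underlying permutation is trivial.

Let $V$ be an object of a braided category with associator $\alpha$ and
braiding $c$. Tensor powers are bracketed from the left. The generator
$\beta_i$ acts on $V^{\ot n}$ by the operator $\check R_i$ that applies
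$$
\alpha_{U,V,V}^{-1}\circ(\Id_U\ot c_{V,V})\circ\alpha_{U,V,V},
\qquad U=V^{\ot(i-1)},
$$
to the first $i+1$ factors and the identity to the others. A braided
equivalence preserves these representations, and hence their images.

\section{The twisted quantum double}\label{dg}

The material in this section is standard; see \cite{DPR} or
\cite[\S XV.5]{K}. The description by graded spaces can also be found in
\cite[\S4.1]{GR}, with $\omega$ replaced by its inverse.

Let $G$ be a finite group with identity $e$, and let $k$ be an algebraically
closed field. Let $r$ be the largest divisor of $|G|$ that is nonzero in
$k$. The solutions of $\zeta^{|G|}=1$ in $k$ then form the group $\mu_r$ of
$r$th roots of unity. Fix a normalized 3-cocycle $\omega:G^3\to k^\times$.
Thus $\omega$ equals $1$ when any argument is $e$, and
\begin{equation}\label{cocycle}
\omega(a,b,c)\,\omega(a,bc,d)\,\omega(b,c,d)=\omega(ab,c,d)\,\omega(a,b,cd).
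\end{equation}

The \textbf{twisted quantum double} $A=D^\omega(G)$ has a basis
$\{\delta_x\ov g: x,g\in G\}$. The elements $\delta_x=\delta_x\ov e$ are
orthogonal idempotents with sum $1$. The elements
$\ov g=\sum_x\delta_x\ov g$ are invertible, and
\begin{equation}\label{mult}
\ov g\cdot\delta_y\ov h=\theta_{gyg^{-1}}(g,h)\,\delta_{gyg^{-1}}\ov{gh},
\end{equation}
where
$$
\theta_x(g,h)=\frac{\omega(x,g,h)\,\omega(g,h,(gh)^{-1}xgh)}
{\omega(g,g^{-1}xg,h)}.
$$
Every left $A$-module $V$ is therefore graded by the subspaces
$V_y=\delta_yV$, and $\ov g$ maps $V_y$ onto $V_{gyg^{-1}}$. Degrees
multiply in tensor products. The associator multiplies a tensor with factors
of degrees $x,y,z$ by $\omega(x,y,z)^{-1}$. The braiding is
$v\ot v'\mapsto\ov xv'\ot v$ for $v$ of degree $x$.

For $\x=(x_1,\ldots,x_n)\in G^n$ put
$V_\x=V_{x_1}\ot\cdots\ot V_{x_n}$, so that
$V^{\ot n}=\bigoplus_\x V_\x$. Let $b_i$ be the permutation of $G^n$ that
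replaces $(x_i,x_{i+1})$ by $(x_ix_{i+1}x_i^{-1},x_i)$. By the definitions
above, $\check R_i$ maps $V_\x$ to $V_{b_i\x}$ by
\begin{equation}\label{crossing}
v_1\ot\cdots\ot v_n\longmapsto
v_1\ot\cdots\ot u_i(\x)v_{i+1}\ot v_i\ot\cdots\ot v_n,
\end{equation}
with the \textbf{multiplier}
$$
u_i(\x)=\frac{\omega(x_1\cdots x_{i-1},\,x_ix_{i+1}x_i^{-1},\,x_i)}
{\omega(x_1\cdots x_{i-1},\,x_i,\,x_{i+1})}\;\ov{x_i}\ \in A.
$$

As in \cite{ERW}, we normalize the values of $\omega$. The averaging
argument is classical, and appears for instance in \cite[\S3]{GN}.

\begin{lemma}\label{roots}
The cocycle $\omega$ is cohomologous to a normalized cocycle $\omega'$ with
values in $\mu_r$.
\end{lemma}

\begin{proof}
Choose $t(a,b)\in k^\times$ with
$t(a,b)^{|G|}=\prod_{d\in G}\omega(a,b,d)$, taking $t(a,b)=1$ if $a$ or $b$
is $e$. Put
$$
\omega'(a,b,c)=\omega(a,b,c)\,\frac{t(a,bc)\,t(b,c)}{t(ab,c)\,t(a,b)}.
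$$
The product of \eqref{cocycle} over all $d\in G$ says that
$\omega'(a,b,c)^{|G|}=1$.
\end{proof}

Cohomologous cocycles give braided equivalent categories of modules
\cite{DPR}. (Explicitly, rescaling $\delta_x\ov g$ by
$t(g,g^{-1}xg)/t(x,g)$ identifies the two algebras. The two versions of
\eqref{crossing} are then conjugate by the operator that multiplies $V_\x$
by $\prod_jt(x_1\cdots x_{j-1},x_j)$.) So from now on $\omega$, and hence
$\theta$, takes values in $\mu_r$. Then $u_i(\x)\in\mu_r\,\ov{x_i}$, and
\eqref{mult} gives
\begin{equation}\label{proj}
\ov g\,\ov h\in\mu_r\,\ov{gh}\quad\text{and}\quad
\ov g^{\,-1}\in\mu_r\,\ov{g^{-1}}\quad\text{on each }V_y.
\end{equation}

\section{The images of $\B_n$ and $\PP_n$}\label{mt}

Throughout this section $V$ is an arbitrary $A$-module.

\subsection*{Arbitrary finite groups}

The \textbf{full monomial group} $G(r,1,m)$ is the group of linear maps that
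permute a given basis of $k^m$ up to factors in $\mu_r$.

\begin{theorem}\label{main}
The image of $\B_n$ in $\End(V^{\ot n})$ is finite. It is a quotient of a
subgroup of $G(r,1,n|G|^{n+1})$. In particular, if $G\neq\{e\}$, it is a
quotient of a subgroup of $G(r,1,|G|^{2n})$.
\end{theorem}

\begin{proof}
By \eqref{crossing}, each $\check R_i^{\pm1}$ exchanges two factors and
multiplies one of them by an element of $A$ determined by the degrees. So a
word in the $\check R_i^{\pm1}$ acts on $V_\x$ as
\begin{equation}\label{strands}
\pi\circ(a_1\ot\cdots\ot a_n).
\end{equation}
Here $\pi$ permutes the factors, and $a_j\in A$ is the product of the
multipliers and inverse multipliers met by the $j$th strand. These data
depend only on the word and on $\x$. By \eqref{proj}, $a_j$ agrees on
$V_{x_j}$ with $\zeta\ov g$ for some $\zeta\in\mu_r$ and $g\in G$. This
leaves finitely many possibilities on each of the finitely many $V_\x$, so
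the image is finite.

Now replace $\ot$ by $\oplus$. Put
$$
W=\bigoplus_{\x\in G^n}W_\x,\qquad
W_\x=\delta_{x_1}A\oplus\cdots\oplus\delta_{x_n}A,
$$
and let $M_i$ be the operator on $W$ that maps $W_\x$ to $W_{b_i\x}$ by
$$
(v_1,\ldots,v_n)\longmapsto(v_1,\ldots,u_i(\x)v_{i+1},v_i,\ldots,v_n).
$$
The bases $\{\delta_y\ov h:h\in G\}$ of the summands $\delta_yA$ form a
basis of $W$ with $m=n|G|^{n+1}$ elements. In this basis $M_i\in G(r,1,m)$,
by \eqref{mult}.

A word in the $M_i^{\pm1}$ acts on $W_\x$ as
$\pi\circ(a_1\oplus\cdots\oplus a_n)$, with the same $\pi$ and $a_j$ as in
\eqref{strands}. Suppose that it is the identity of $W$. Applying it to
$(0,\ldots,\delta_{x_j},\ldots,0)\in W_\x$ gives $\pi(j)=j$ and
$a_j\delta_{x_j}=\delta_{x_j}$. Thus $a_j$ is the identity on
$V_{x_j}=\delta_{x_j}V$, and \eqref{strands} is the identity on every
$V_\x$. Hence $M_i\mapsto\check R_i$ defines a homomorphism from the
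subgroup $\langle M_1,\ldots,M_{n-1}\rangle$ of $G(r,1,m)$ onto the image of
$\B_n$.

Finally, if $|G|\geq2$ then $n\leq|G|^{n-1}$, so $m\leq|G|^{2n}$ and
$G(r,1,m)$ embeds in $G(r,1,|G|^{2n})$.
\end{proof}

\begin{rmk}
(i) The $M_i$ are not required to satisfy the braid relations. This is why
the scalar coming from the associator may be assigned to a single strand.

(ii) The condition $G\neq\{e\}$ is tacit in \cite{ERW}, and it is necessary
for the degree $|G|^{2n}$. If $G=\{e\}$ and $\dim V\geq2$, the image is the
symmetric group $S_n$, whereas $G(1,1,1)$ is trivial. The degree
$n|G|^{n+1}$ covers this case too, since $G(1,1,n)=S_n$.
\end{rmk}

\subsection*{Groups of prime power order}

\begin{theorem}\label{pgroup}
If $G$ is a $p$-group, then the image of $\PP_n$ in $\End(V^{\ot n})$ is a
finite $p$-group of exponent dividing $r|G|$.
\end{theorem}

The words used below are the conjugating words in Artin's action of $\PP_n$
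on a free group \cite{A}. Descent along a central series is a classical
device. It is applied to commutators in \cite[Lemma 4.6]{ERW}, and related
results on colorings of braids are in \cite{Da}. We apply it to $p$th
powers.

\begin{proof}
Regard $G^n$ as a group, and write
$\ov{\mathbf g}=\ov{g_1}\ot\cdots\ot\ov{g_n}$ for $\mathbf g\in G^n$. Call a
map $w:G^n\to G^n$ a \textbf{holonomy} of $\beta\in\PP_n$ if its coordinates
are given by fixed group words in $x_1,\ldots,x_n$, and $\beta$ acts on each
$V_\x$ by an element of $\mu_r\,\ov{w(\x)}$. Every pure braid has a holonomy
by \eqref{strands} and \eqref{proj}, because the degrees at each crossing
are fixed words in the initial degrees.

Choose normal subgroups $G=N_0\supset N_1\supset\cdots\supset N_L=\{e\}$
such that $N_s/N_{s+1}$ has order $p$ and is central in $G/N_{s+1}$. We
claim that if $\beta$ has a holonomy $w$ with values in $(N_s)^n$, where
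$s<L$, then $\beta^p$ has one with values in $(N_{s+1})^n$.

Indeed, $\beta$ maps $V_\x$ to $V_{T\x}$, where
$T\x=w(\x)\,\x\,w(\x)^{-1}$. So by \eqref{proj}, $\beta^p$ has the holonomy
$$
w'(\x)=w(T^{p-1}\x)\cdots w(T\x)\,w(\x).
$$
Work modulo $(N_{s+1})^n$. There $w(\x)$ is central, so $T\x\equiv\x$ for
all $\x$. Since $w$ is given by words, $w(T^j\x)\equiv w(\x)$ for all
$j\geq0$. Therefore $w'(\x)\equiv w(\x)^p\equiv(e,\ldots,e)$, as claimed.

Applying the claim $L$ times, we find that $\beta^{|G|}=\beta^{p^L}$ has
trivial holonomy for every $\beta\in\PP_n$. It therefore acts on each $V_\x$
by a scalar in $\mu_r$, and $\beta^{r|G|}$ acts as the identity. The image
is finite by Theorem \ref{main}, and $r|G|$ is a power of $p$, so the image
is a $p$-group.
\end{proof}

\section{Questions}\label{qu}

We have not tried to optimize either bound.

\begin{enumerate}
\item For given $G$ and $\omega$, what is the least $m$ such that all the
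images of $\B_n$ are subquotients of $G(r,1,m)$? For which $G$ does it grow
exponentially with $n$?

\item When $\omega=1$ no scalars occur, and the proof of Theorem
\ref{pgroup} gives an exponent dividing $|G|$. By how much can a nontrivial
cocycle increase the exponent? This is a companion to the question in
\cite[\S5]{ERW} on the nilpotency class of the image.
\end{enumerate}

\end{document}
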